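\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RZ}{\R/\Z}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Analyticity for almost all O'Hara energies]{Smooth critical points are analytic for almost all of O'Hara's knot energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

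\begin{abstract}
We consider O'Hara's knot energies $\E^{\alpha,p}$ in the whole range $p\ge1$, $2\le\alpha p<2p+1$. For almost every pair $(\alpha,p)$ we show that every smooth critical point under a length constraint is analytic and has no inflection points. For all remaining pairs it is analytic outside a countable closed set. Analyticity was known on the line $p=1$. For $\alpha>2$ and almost every pair, we deduce that a critical point of finite energy is analytic if and only if its curvature vanishes nowhere. The proof combines a complexified integral equation, a Mellin transform obstruction to inflection points of finite order, and a unique continuation argument at inflection points of infinite order.
\end{abstract}

\maketitle

\section{Introduction}

A knotted loop can be bent into many shapes without changing its knot type. Geometric knot theory looks for distinguished shapes by means of energies that keep different strands apart. Once such an energy is chosen, one wants to know whether its equilibria exist and how regular they are.

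For a closed embedded curve $\gamma:\RZ\to\R^n$ with intrinsic distance $\mathcal D$, O'Hara \cite{OH92} defined
\[
\E^{\alpha,p}(\gamma)=\iint_{(\RZ)^2}\Big(\frac1{|\gamma(x)-\gamma(y)|^\alpha}-\frac1{\mathcal D(\gamma(x),\gamma(y))^\alpha}\Big)^p|\gamma'(x)||\gamma'(y)|\dd x\dd y .
\]
We always assume
\begin{equation}\label{range}
p\ge1,\qquad 2\le\alpha p<2p+1 .
\end{equation}
In this range the energy is self-repulsive and finite on smooth knots. If $\alpha p>2$, every knot class contains a minimizer of prescribed length \cite{OH94}. Let $\mathcal L$ denote length. By a \emph{critical point} we mean a simple closed arc-length parametrized curve $\gamma$ of finite energy such that, for some $\lambda\in\R$, the first variation of $\E^{\alpha,p}+\lambda\mathcal L$ at $\gamma$ vanishes in all smooth directions.

For $p=1$ the regularity question has a complete answer. After the work of Freedman, He and Wang \cite{FHW94}, He \cite{H00} and Reiter \cite{R12}, smoothness of critical points was proved in \cite{BR13} for $2<\alpha<3$ and in \cite{BRS16} for $\alpha=2$. The last step is the following.

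\begin{thm}[Blatt and Vorderobermeier \cite{BV19} for $\alpha=2$, Vorderobermeier \cite{V19} for $2<\alpha<3$]\label{old}
Every smooth critical point of $\E^{\alpha,1}$ is analytic.
\end{thm}

There is an analogue for integral Menger curvatures with quadratic growth \cite{SV}. For $p>1$ much less is known. Blatt, Reiter and Schikorra \cite{BRS22} proved that critical points have a H\"older continuous tangent if $\alpha p=2$, and we know of no published analyticity result. The difficulty is that the Euler--Lagrange equation carries a factor $|\gamma''|^{2p-2}$. It degenerates at \emph{inflection points}, that is, at zeros of $\gamma''$, and for $p\notin\N$ it is not even analytic there. For $p$-elasticae such points do cause a loss of regularity \cite{MY}.

Our main result extends Theorem~\ref{old}, with no further hypothesis on the curve, to almost all of the range \eqref{range}.

\begin{thm}\label{main}
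For every non-integer $p>1$ there is an at most countable set $\mathcal N_p\subset\R$ such that the following holds. Assume \eqref{range}, and let $\gamma\in C^\infty(\RZ,\R^n)$ be a critical point of $\E^{\alpha,p}$.
\begin{enumerate}
\item[(a)] If $p\notin\N$ and $\alpha\notin\mathcal N_p$, then $\gamma$ is analytic and has no inflection points. This covers Lebesgue almost every pair $(\alpha,p)$.
\item[(b)] If $p=1$, or if $p\in\N$ and $\alpha p<2p-1$, then $\gamma$ is analytic.
\item[(c)] For every $(\alpha,p)$, let $Z_0$ be the set of zeros of $\gamma''$ of finite order. Then $Z_0\cup(Z_0+\frac12)$ is closed and at most countable, and $\gamma$ is analytic on its complement.
\end{enumerate}
\end{thm}

The set $\mathcal N_p$ consists of the zeros of the explicit integrals \eqref{mellin}. Antipodal points appear in (c) because the intrinsic distance has a kink there. For $\alpha>2$, the range of exponents treated in \cite{V19}, we can start from finite energy.

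\begin{cor}\label{maincor}
Let $p>1$ and $2<\alpha<2+\frac1p$. Every critical point $\gamma$ of $\E^{\alpha,p}$ belongs to $C^{2,\alpha/2-1}$, and it is analytic if it has no inflection points. If $p\notin\N$ and $\alpha\notin\mathcal N_p$, then
\[
\gamma\text{ is analytic}\iff\gamma\in C^\infty\iff\gamma\text{ has no inflection points}.
\]
\end{cor}

Two questions remain open. We do not know whether smooth critical points can fail to be analytic for the null set of parameters not covered by (a) and (b). Nor do we decide whether critical points with inflection points exist for $p>1$.

We write the equation in terms of the unit tangent, as in \cite{BRS16,BRS22}. Instead of the method of majorants used in \cite{BV19,V19}, we adapt E.~Hopf's idea \cite{Ho32} of solving an integral equation in the complex domain. This provides holomorphic approximations on whole discs, which we need at inflection points of infinite order. That high regularity can exclude degenerate points was observed by Lewis \cite{L80} for planar $p$-harmonic functions. For unique continuation for the fractional $p$-Laplacian we refer to Grube \cite{G26}.

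\subsubsection*{\textbf{Outline of the paper.}}
Section~\ref{sec:prelim} provides the function spaces and two lemmas from complex analysis. In Section~\ref{sec:var} we decompose the first variation. Section~\ref{sec:nondeg} turns it into a fixed point equation near non-degenerate points. Inflection points of finite and of infinite order are treated in Sections~\ref{sec:finite} and~\ref{sec:flat}. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{main} and Corollary~\ref{maincor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and interpolation}
Unless stated otherwise, $\gamma$ is a smooth critical point, and constants may depend on $\gamma,\alpha,p$. We put
\[
u=\gamma',\qquad\kappa=\gamma'',\qquad\sigma=\alpha p-2p+1<2,\qquad P^\perp_uX=X-(X\cdot u)u .
\]
The dot product is extended bilinearly to $\C^n$. For an interval $I=[a,b]$ we write
\[
w=b-a,\quad x_I=\frac{a+b}2,\quad\bar f=\frac1w\int_If,\quad\langle f,g\rangle_I=\overline{f\cdot g}-\bar f\cdot\bar g .
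\]
The same notation is used for a path $I$ in $\C$ from $a$ to $b$. The sign $\iint$ denotes integration in $\mathrm da\,\mathrm db$ over $a\in\RZ$, $0<w<\frac12$, and $\iint_{I\ni x}$ denotes integration over real $a<x<b$ with $w<\frac12$.

If $f\in C^\infty([0,1])$ vanishes to infinite order at $0$, then for all $j\ge0$ and $\tau\in(0,1)$
\begin{equation}\label{interp1}
\|f^{(j)}\|_{L^\infty(0,y)}\le C_{f,j,\tau}\|f\|_{L^2(0,y)}^{1-\tau}\qquad(0<y\le1).
\end{equation}
To see this, extend $f$ by zero and apply the Gagliardo--Nirenberg inequality on $[y-1,y]$. We also use the Landau--Kolmogorov inequality on $(-\rho,\rho)$,
\begin{equation}\label{interp2}
\|f^{(j)}\|_\infty\le C_N\big(\rho^{-j}\|f\|_\infty+\|f\|_\infty^{1-j/N}\|f^{(N)}\|_\infty^{j/N}\big)\qquad(j<N).
\end{equation}

\subsection{Admissible functions and contractions}\label{sec:adm}
We study $\gamma$ near a point, which we shift to $0$, together with its antipode. Set $\bka(x)=(\kappa(x),\kappa(x+\frac12))$. Fix the modulus
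\[
\omega(t)=\begin{cases}t^\beta\ \text{ with }\frac\sigma2<\beta<\min\{\sigma,1\}&\text{if }\sigma>0,\\ |\log t|^{-3/4}&\text{if }\sigma=0,\\ \omega_0\ \text{ (a small constant)}&\text{if }\sigma<0,\end{cases}
\]
and let $[f]_\Omega=\sup_{z\ne z'\in\Omega}|f(z)-f(z')|/\omega(|z-z'|)$. Then
\begin{equation}\label{dini}
\int_0\big(\omega(t)^2+t\,\omega(t)\big)\,t^{-1-\sigma}\dd t<\infty\qquad\text{if }\sigma\ge0 .
\end{equation}
We fix $\omega_0$ and then $\ell>0$ sufficiently small. In particular $[\bka]_{[-\ell,\ell]}\le\frac12$. For $0\le\rho<\ell$ let $D_\rho=\{z\in\C:|z|<\rho\}$ and $K_\rho=D_\rho\cup[-\ell,\ell]$.

Let $\B_r(\Omega)$ be the set of Borel maps $\bk=(k,k^*):\Omega\to\C^n\times\C^n$ which are holomorphic in the interior of $\Omega\subset\C$ and satisfy $\bk(0)=\bka(0)$ and $[\bk]_\Omega\le r$. It is complete for the metric $[\bk-\tilde\bk]_\Omega$. We regard $k$ as a curvature and put
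\[
u_k(z)=u(0)+\int_0^zk,\qquad\gamma_k(z)=\gamma(0)+\int_0^zu_k .
\]
In the same way $k^*$ defines $\gamma_{k^*}$, with initial values $\gamma(\frac12)$ and $u(\frac12)$.

For $z\in D_\rho$ let $\Gamma_z$ be the polygon with vertices $-\ell,-\rho,z,\rho,\ell$. For real $z$ let $\Gamma_z=[-\ell,\ell]$. The directions of the sides lie in an angle of opening at most $\pi/2$. Hence every subarc satisfies $\Re w>0$ and has length at most $\sqrt2|w|$. Integrals from $-\ell$ to $z$ and from $z$ to $\ell$ are taken along $\Gamma_z$. The sides can be parametrized affinely in $z$. Therefore the absolutely convergent integrals below are holomorphic in $z\in D_\rho$, by dominated convergence.

\begin{defn}
A function $f$ on a real neighbourhood of $0$ is \emph{admissible} if there are $\ell'>0$ and an operator $R$ as follows. For $0\le\rho<\ell'$ and $\bk\in\B_3(K_\rho)$, the function $R(\bk)$ is Borel on $D_\rho\cup[-\ell',\ell']$, holomorphic in $D_\rho$, and bounded uniformly in $\rho$ and $\bk$. Its values depend holomorphically on $\bk$ along complex lines. Finally, $R$ commutes with restriction to the real axis, and $R(\bka)=f$ for $\rho=0$.
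\end{defn}

By the identity theorem $R$ also commutes with restriction to smaller $\rho$. The functions $u$, $\kappa$ and all analytic functions are admissible, and so are sums and products of admissible functions.

\begin{defn}
A \emph{contracting family} consists of operators $S_\rho$, for small $\rho>0$, defined on $\B_1(\Omega)$ both for $\Omega=D_\rho$ and for $\Omega=(-\rho,\rho)$. Their values are Borel maps $\Omega\to\C^n$, holomorphic in the interior. They commute with restriction from $D_\rho$ to $(-\rho,\rho)$ and satisfy
\[
[S_\rho\bk]_\Omega\le\tfrac14,\qquad[S_\rho\bk-S_\rho\tilde\bk]_\Omega\le\tfrac14[\bk-\tilde\bk]_\Omega .
\]
\end{defn}

To check the second inequality we use Cauchy's estimate: an operator that is holomorphic on $\B_{r+1}$ and bounded there by $\frac14$ in a seminorm $[\,\cdot\,]_\Omega$ is $\frac14$-Lipschitz on $\B_r$.

Given a pair $\mathbf S_\rho=(S_\rho,S^*_\rho)$ of contracting families, the map
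\[
\bk\mapsto\mathbf S_\rho\bk-(\mathbf S_\rho\bk)(0)+\bka(0)
\]
is a $\frac12$-contraction of $\B_1(\Omega)$. Let $\bk_\rho\in\B_1(D_\rho)$ be its fixed point. Its restriction is the fixed point in $\B_1((-\rho,\rho))$. Thus for both choices of $\Omega$
\begin{equation}\label{stab}
[\bk-\bk_\rho]_\Omega\le2\,[\bk-\mathbf S_\rho\bk]_\Omega\qquad\text{for all }\bk\in\B_1(\Omega).
\end{equation}

\subsection{Weakly singular integrals}
Let $\sigma\ge0$. Put $\omega_1(t)=t^{\beta_1}$ with $\beta<\beta_1<\min\{\sigma,1\}$ if $\sigma>0$, and $\omega_1(t)=1/|\log t|$ if $\sigma=0$. Then $\omega_1(t)/\omega(t)\to0$ as $t\to0$.

\begin{lem}\label{gain}
Let $\Phi$ be holomorphic in $\Re z>0$, with $|\Phi(z)|+|z\Phi'(z)|\le C\omega_1'(|z|)$ for $|z|\le2\ell$. Let $0\le\rho<\ell'\le\ell$, and let $f$ be a bounded Borel function on $D_\rho\cup[-\ell',\ell']$, holomorphic in $D_\rho$. Then
\[
z\mapsto\int_{-\ell'}^z\Phi(z-y)f(y)\dd y+\int_z^{\ell'}\Phi(y-z)f(y)\dd y
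\]
is bounded by $C\sup|f|$ and has modulus of continuity $C\sup|f|\,\omega_1$ on $D_\rho$ and on $[-\ell',\ell']$. The constant is independent of $\rho$.
\end{lem}

\begin{proof}
By symmetry we consider only the second integral. Since $\omega_1'$ decreases near $0$, the integral of $\omega_1'(|y-z|)$ over any segment within distance $r$ of $z$ is at most $2\omega_1(r)$. This gives the bound.

Let $z,z'$ both lie in the disc or both in the interval, and put $d=|z-z'|$. We may assume $\Re z<\Re z'$. Deform the path starting at $z$ into the segment $[z,z']$ followed by the path starting at $z'$. The parts within distance $2d$ of $z$ contribute $O(\omega_1(d))\sup|f|$. On the rest the two kernels differ by at most $Cd\,\omega_1'(|y-z|)/|y-z|$, and $d\int_d^{2\ell}\omega_1'(t)t^{-1}\dd t\le C\omega_1(d)$.
\end{proof}

\subsection{A consequence of the three circles theorem}
A holomorphic function that is not identically zero cannot vanish to infinite order. We need a version of this fact for a family of functions on shrinking discs.

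\begin{lem}\label{circles}
Let $\eta>0$, and let $\eps(\rho)>0$ be non-decreasing with $\eps(\rho)=O(\rho^N)$ for every $N$. There is no family of holomorphic maps $f_\rho:D_\rho\to\C^m$, defined for all small $\rho$, such that $M(\rho)=\sup|f_\rho|$ is bounded and
\[
\frac{\eps(\rho)}2\le\sup_{(-\rho,\rho)}|f_\rho|\le2\eps(\rho),\qquad\sup_{D_{\rho'}}|f_\rho-f_{\rho'}|\le\frac{C\eps(\rho)^\eta M(\rho)}{\rho-\rho'}\quad(0<\rho'<\rho).
\]
\end{lem}

\begin{proof}
Suppose there is one. The two-constants theorem in the two half discs gives $|f_\rho|\le C\eps(\rho)^c$ on $D_{\rho/2}$, with an absolute $c>0$. Comparing $f_\rho$ with $f_{\rho/2}$ we obtain
\begin{equation}\label{Mflat}
M(\rho)=O(\rho^N)\quad\text{for every }N .
\end{equation}
There are arbitrarily small $\rho$ such that $M(\rho e^{-h})>M(\rho)/2$, where $h=M(\rho)^{\eta/8}$. Otherwise we could iterate the step $\rho\mapsto\rho e^{-h}$ with summable step sizes. The radii would stay bounded below while $M$ tends to zero, contradicting $M\ge\eps/2$.

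Fix such $\rho$ and $h$. Put $\rho_i=\rho e^{-ih}$, $M_i=M(\rho_i)$ and $q_i=M_{i+1}/M_i$, so $q_0>\frac12$. By \eqref{Mflat} we may assume $M_i^{\eta/2}\le\rho_i^2$. Since $\eps\le2M$, for all $j>i$ we have
\[
\sup_{D_{\rho_j}}|f_{\rho_i}-f_{\rho_j}|\le b_iM_i,\qquad b_i:=CM_i^{\eta/2}\rho_i/h .
\]
For small $\rho$ we have $b_0\le1$, and hence $M_i\le2M_0$. Therefore
\[
\sum_ib_i\le CM_0^{\eta/2}h^{-2}=CM_0^{\eta/4}\le\tfrac1{24}
\]
if $\rho$ is small. The three circles theorem for $f_{\rho_i}$ yields $(q_i-b_i)^2\le q_iq_{i+1}+b_i$ as long as $q_i\ge\frac14$, and then $q_{i+1}\ge q_i-6b_i$. By induction $q_i\ge\frac14$ for all $i$. Thus $M_i\ge4^{-i}M_0$, which contradicts \eqref{Mflat}.
\end{proof}

\section{Decomposition of the first variation of $\E^{\alpha,p}$}\label{sec:var}

Put
\[
V_I=\langle u,u\rangle_I=1-\frac{|\gamma(b)-\gamma(a)|^2}{w^2},\qquad F(V)=\big((1-V)^{-\alpha/2}-1\big)^p .
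\]
Then $\E^{\alpha,p}(\gamma)=2\iint w^{-\alpha p}F(V_I)$. The function $F$ is convex, and $F'(V)=V^{p-1}F_1(V)$ with $F_1$ analytic and positive on $[0,1)$. For a simple $C^1$ curve, $V_I$ stays away from $1$ for $w\le\frac34$, and $V_I>0$ for $w=\frac12$. We write $V_{x,y}$ for $V_I$ if $I$ has the endpoints $x,y$ in either order. Define
\begin{equation}\label{theta}
\theta(x)=\iint_{I\ni x}\frac{V_IF'(V_I)+\frac{\alpha p}2F(V_I)}{w^{\alpha p+1}}-\frac12\int_{|y-x|<\frac12}\frac{F(V_{x,y})}{|y-x|^{\alpha p}}\dd y-\frac\lambda4 .
\end{equation}
The first variation has been computed in \cite{BRS22,MSM}. We derive it in the form we need.

\begin{lem}
Let $\gamma$ be a critical point of class $C^1$. Then $\theta\in L^1$, and with $c_0=-\int_0^1\theta u$,
\begin{equation}\label{weak}
\iint w^{-\alpha p}F'(V_I)\langle u,\phi\rangle_I=\int_0^1(\theta u+c_0)\cdot\phi\qquad\text{for all }\phi\in C^\infty(\RZ,\R^n).
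\end{equation}
\end{lem}

\begin{proof}
Finite energy gives $\theta\in L^1$. For constant $\phi$ both sides vanish, so let $\phi=h'$ and $\gamma_t=\gamma+th$. Let $u_t$ be the unit tangent of $\gamma_t$, let $d_t$ be the length of $\gamma_t|_I$, and put
\[
V_t=1-\frac{|\gamma_t(b)-\gamma_t(a)|^2}{d_t^2}=\frac1{2d_t^2}\int_I\int_I|u_t(x)-u_t(y)|^2|\gamma_t'(x)||\gamma_t'(y)|\dd x\dd y .
\]
The last expression shows $V_t+|\partial_tV_t|\le C(V_I+w^2)$. For $w\le\frac14$ the energy density $d_t^{-\alpha p}F(V_t)|\gamma_t'(a)||\gamma_t'(b)|$ is therefore Lipschitz in $t$, with the integrable constant $Cw^{-\alpha p}(V_I+w^2)^p$. For $\frac14<w<\frac12$ the density is uniformly Lipschitz in $t$, and for fixed $I$ and small $t$ it is given by the same formula. So we may differentiate under the integral. At $t=0$,
\[
\partial_t|\gamma_t'|=u\cdot\phi,\qquad\partial_td_t=w\,\overline{u\cdot\phi},\qquad\partial_tV_t=2\langle u,\phi\rangle_I-2V_I\,\overline{u\cdot\phi}.
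\]
Hence the first variation of $\E^{\alpha,p}+\lambda\mathcal L$ equals $4\iint w^{-\alpha p}F'(V_I)\langle u,\phi\rangle_I-4\int\theta\,u\cdot\phi$.
\end{proof}

We return to smooth $\gamma$ and set
\[
g(x,w)=\int_0^1F'(V_I)\,(u(x)-\bar u)\dd t,\qquad I=[x-tw,\,x+(1-t)w].
\]

\begin{lem}\label{cancel}
We have $|g(x,w)|\le Cw^{2p}\sup|\kappa|^{2p-2}\sup|\kappa'|$, with suprema over $[x-w,x+w]$.
\end{lem}

\begin{proof}
Let $L=\sup|\kappa'|$. On $I$ we have $u(y)-\bar u=(y-x_I)\kappa(x)+O(Lw^2)$. Hence
\[
\sqrt{V_I}=\frac{w|\kappa(x)|}{\sqrt{12}}+O(Lw^2),\qquad u(x)-\bar u=(t-\tfrac12)w\kappa(x)+O(Lw^2).
\]
Also $F'(V_I)\le C(w\sup|\kappa|)^{2p-2}$. This proves the claim if $|\kappa(x)|\le C_0Lw$ for a large fixed $C_0$. Otherwise $\sqrt{V_I}$ is comparable to $w|\kappa(x)|$, and $F'(V_I)$ oscillates in $t$ by at most $C(w|\kappa(x)|)^{2p-3}Lw^2$. The claim then follows from $\int_0^1(t-\frac12)\dd t=0$.
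\end{proof}

Since $2p-\alpha p>-1$, the main term
\[
Q(x)=\int_0^{1/2}\frac{g(x,w)}{w^{\alpha p}}\dd w=\lim_{w_0\downarrow0}\iint_{I\ni x,\ w>w_0}\frac{F'(V_I)}{w^{\alpha p+1}}\,(u(x)-\bar u)
\]
converges uniformly. So \eqref{weak} becomes the pointwise equation
\begin{equation}\label{EL}
Q=\theta u+c_0 .
\end{equation}
We also use
\[
m(x)=\iint_{I\ni x}\frac{F'(V_I)}{w^{\alpha p+1}},\qquad T(x)=\iint_{I\ni x}\frac{F'(V_I)}{w^{\alpha p+1}}\,\bar u .
\]
These integrals converge if $\sigma<0$. They also converge if $p>1$ and $\kappa$ vanishes to infinite order at $x$. The next lemma says that the tension of the curve is positive at such points.

\begin{lem}\label{tension}
If $m(x)<\infty$, then $T(x)+c_0=\mu(x)u(x)$ with $\mu(x)>0$.
\end{lem}

\begin{proof}
As $Q=mu-T$, the identity holds with $\mu=m-\theta$. Scaling gives $\lambda=(\alpha p-2)\E^{\alpha,p}(\gamma)\ge0$. Moreover
\[
(1-V)F'(V)-\tfrac{\alpha p}2F(V)=\tfrac{\alpha p}2\big((1-V)^{-\alpha/2}-1\big)^{p-1}\ge0 .
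\]
So by \eqref{theta}, $\mu(x)\ge\frac12\int_{|y-x|<1/2}|y-x|^{-\alpha p}F(V_{x,y})\dd y>0$.
\end{proof}

\section{An integral equation near non-degenerate points}\label{sec:nondeg}

We call $x$ \emph{non-degenerate} if $\kappa(x)\ne0$. For the parameters in Theorem~\ref{main}(b) we call every point non-degenerate. In the next theorem nothing is assumed about the antipode.

\begin{thm}\label{nondeg}
Let $0$ be non-degenerate. If $\omega_0$ and then $\ell$ are small enough, then $\kappa$ is admissible, and its operator $R$ satisfies, for small $\rho$,
\[
[R(\bk)]_{D_\rho}\le\tfrac14\ \text{ on }\B_3(K_\rho),\qquad[R(\bk)]_{(-\rho,\rho)}\le\tfrac14\ \text{ on }\B_3(K_0).
\]
\end{thm}

\begin{proof}
Let $\bk\in\B_3(K_\rho)$, and let $I$ be a subarc of $\Gamma_z$ containing $z$. We extend formulas from $\bka$ to $\bk$ by replacing $u,\kappa,V_I$ with $u_k,k,\langle u_k,u_k\rangle_I$. Writing $\omega=\omega(|w|)$, we have for $t\in I$
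\begin{equation}\label{expand}
u_k(t)-\overline{u_k}=(t-x_I)k(z)+O(|w|\omega),\qquad\frac{V_I}{w^2}=\frac{k(z)\cdot k(z)}{12}+O(\omega).
\end{equation}
If $\kappa(0)\neq0$, then $V_I/w^2$ therefore stays in a compact subset of the right half-plane. Otherwise $p$ is an integer. In both cases
\[
A_I=w^{2-2p}F'(V_I)=(V_I/w^2)^{p-1}F_1(V_I)
\]
is bounded and holomorphic in $\bk$. The same holds for $B_I=w^{4-2p}F''(V_I)$, written in the same way. We split $Q$, $m$, $T$ into near parts (index $n$), coming from $I\subset[-\ell,\ell]$, and far parts (index $f$).

\emph{Step 1: the far parts.} The integrands of $m_f$ and $T_f$ have the form $\Xi(w,\gamma(b)-\gamma(a))$. The $x$-derivative of such an integral is
\[
\int_\ell^{x+1/2}\Xi(b-x,\gamma(b)-\gamma(x))\dd b-\int_{x-1/2}^{-\ell}\Xi(x-a,\gamma(x)-\gamma(a))\dd a .
\]
The function $\Xi$ is analytic near the compact set of arguments that occur for $x=0$, because either $0<V_I<1$ there or $p\in\N$. Hence the integrals over $\ell<b<\frac12$ and $-\frac12<a<-\ell$ are analytic functions of $(x,\gamma(x))$. What remains is
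\[
\int_0^x\Xi\big(\tfrac12+t-x,\gamma(\tfrac12+t)-\gamma(x)\big)\dd t
\]
and a similar term at $-\frac12$. We replace $\gamma(x)$ by $\gamma_k(z)$ and $\gamma(\pm\frac12+t)$ by $\gamma_{k^*}(t)$. This shows that $m_f,m_f',T_f,T_f'$ are admissible. Their extensions differ from the true values at $0$ by at most $C_\ell|z|$. In particular $Q_f=m_fu-T_f$ and $Q_f'$ are admissible.

\emph{Step 2: the case $\sigma<0$.} By Lemma~\ref{tension}, $u\wedge(T+c_0)=0$ everywhere. Restrict $T$ to $w>w_0$, differentiate the wedge product, and let $w_0\downarrow0$. The derivatives converge uniformly, since in $u\wedge T'$ we may replace $\bar u$ by $\bar u-u(x)=O(w)$. We obtain
\[
\kappa=\frac{P_u^\perp(T_f'+Y)}{u\cdot(T_f+T_n+c_0)},\qquad Y(x)=\int_{-\ell}^\ell\frac{\operatorname{sgn}(y-x)}{|y-x|^{2+\sigma}}A_I\,(\bar u-u(x))\dd y,
\]
where $I$ has the endpoints $x,y$. Let $R(\bk)$ be the extension of the right-hand side. The extensions of $Y$ and of $T_n=\iint w^{-2-\sigma}A_I\bar u$ are bounded by $C\ell^{-\sigma}$, with $C$ independent of $\ell$. So the numerator and the denominator differ from $\mu(0)\kappa(0)$ and $\mu(0)>0$ by at most $C\ell^{-\sigma}+C_\ell|z|$. The theorem follows by choosing first $\ell$ and then $\ell'$ and $\rho$ small.

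\emph{Step 3: the principal part for $\sigma\ge0$.} Let $|x|\le\ell/2$. The integrand of $Q_n$ is $G=w^{-2-\sigma}A_I(u(x)-\bar u)$. With the cut-off $w>w_0$ in place,
\[
Q_n'(x)=\int_{-\ell}^x\int_x^\ell\dot G\dd b\dd a+\int_x^\ell G|_{a=-\ell}\dd b-\int_{-\ell}^xG|_{b=\ell}\dd a,
\]
where $\dot G=(\partial_a+\partial_b+\partial_x)G$, that is,
\[
\dot G=w^{-2-\sigma}\big(A_I(\kappa(x)-\bar\kappa)+2B_Iw^{-2}\langle u,\kappa\rangle_I(u(x)-\bar u)\big).
\]
The boundary terms are admissible because $|w|\ge\ell/2$ in them. By \eqref{expand}, $A_I=A(x)+O(\omega)$ and $B_I=B(x)+O(\omega)$, where
\[
A=F_1(0)\Big(\frac{\kappa\cdot\kappa}{12}\Big)^{p-1},\qquad B=(p-1)F_1(0)\Big(\frac{\kappa\cdot\kappa}{12}\Big)^{p-2},
\]
and $B=0$ if $p=1$. Since $\langle u,\kappa\rangle_I=-\overline{(u-\bar u)\cdot(\kappa(x)-\kappa)}$, the integrand $\dot G$ differs from
\[
G_0=\frac1{w^{3+\sigma}}\int_I\Big(A(x)-2B(x)\frac{(x-x_I)(t-x_I)}{w^2}\kappa(x)\otimes\kappa(x)\Big)(\kappa(x)-\kappa(t))\dd t
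\]
by $O(|w|^{-2-\sigma}\omega^2)$. This estimate uses only \eqref{expand} and $k(t)-k(z)=O(\omega)$, so it holds for all $\bk$. By \eqref{dini} the integral of $\dot G-G_0$ is admissible.

In the integral of $G_0$ we integrate first over $I$. Put $d=|x-t|$. Integration over \emph{all} real intervals containing $x$ and $t$ gives
\begin{align*}
\int w^{-3-\sigma}\dd a\dd b&=\int_d^\infty\frac{w-d}{w^{3+\sigma}}\dd w=\frac{d^{-1-\sigma}}{(1+\sigma)(2+\sigma)},\\
\int\frac{(x-x_I)(t-x_I)}{w^{5+\sigma}}\dd a\dd b&=\int_d^\infty\frac{w^3-3w^2d+2d^3}{12\,w^{5+\sigma}}\dd w=\frac{-\sigma\,d^{-1-\sigma}}{4(1+\sigma)(2+\sigma)(4+\sigma)} .
\end{align*}
For $t>x$ the intervals we have added are those with $a<-\ell$, $b>t$ and those with $-\ell<a<x$, $b>\ell$. The case $t<x$ is symmetric. On these intervals $|w|\ge\ell/2$. They give a bounded kernel, also along $\Gamma_z$ prolonged by the real axis, so their contribution is admissible. The cut-off changes the kernel by an even function of $t-x$ of size $O(d^{-1-\sigma})$, supported in $d<w_0$. For the smooth function $\kappa$ this contributes $O(w_0^{2-\sigma})$. Hence $Q$ is $C^1$ near $0$, and $Q'-\mathsf M\Lambda\kappa$ is admissible, where
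\[
\Lambda\kappa(x)=\mathrm{p.v.}\!\int_{-\ell}^\ell\frac{\kappa(x)-\kappa(t)}{|x-t|^{1+\sigma}}\dd t,\qquad\mathsf M=\frac{A\,\mathrm{Id}+\frac{\sigma B}{2(4+\sigma)}\kappa\otimes\kappa}{(1+\sigma)(2+\sigma)} .
\]

Differentiating \eqref{EL} gives $P_u^\perp Q'=\theta\kappa$. Here $\theta=u\cdot(Q-c_0)$ is admissible, because
\[
u(x)\cdot(u(x)-\bar u)=\tfrac12\overline{(u-u(x))\cdot(u-u(x))}
\]
and the extension of the right-hand side is $O(|w|^2)$. So the normal part of $\mathsf M\Lambda\kappa$ is admissible. Its tangential part is a constant multiple of $A\,(u\cdot\Lambda\kappa)u$. We have
\[
u(x)\cdot(\kappa(x)-\kappa(t))=(u(t)-u(x))\cdot\kappa(t)=(t-x)\kappa(x)\cdot\kappa(x)+O\big(|t-x|\,\omega(|t-x|)\big),
\]
and the last equality persists for all $\bk$. The principal value of $\int_{-\ell}^\ell(t-x)|t-x|^{-1-\sigma}\dd t$ is analytic in $x$. By \eqref{dini} the tangential part is admissible too. The matrix $\mathsf M(0)$ is positive definite, and the extension of $\mathsf M$ stays close to it. We conclude that $\Lambda\kappa$ is admissible.

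\emph{Step 4: inversion.} Let $f=\chi\kappa$, where $\chi\in C_c^\infty((-\ell,\ell))$ equals $1$ on $[-\ell/2,\ell/2]$. For $\sigma>0$ put
\[
\widetilde\Lambda f(x)=\mathrm{p.v.}\int_\R\frac{f(x)-f(t)}{|x-t|^{1+\sigma}}\dd t .
\]
This is a multiple of the fractional Laplacian. Its fundamental solution is $\Phi(|x|)$, where $\Phi(z)$ is a multiple of $z^{\sigma-1}$, or of $\log z$ if $\sigma=1$. For $\sigma=0$ put
\[
\widetilde\Lambda f(x)=f(x)\log2+\int_\R(f(x)-f(t))\frac{e^{-\sqrt2|x-t|}}{|x-t|}\dd t .
\]
This operator has the symbol $\log(2+\xi^2)$. By Cauchy's formula,
\[
\frac1{\log(2+\xi^2)}=\frac1{1+\xi^2}+\int_{\sqrt2}^\infty\frac{2t\dd t}{(t^2+\xi^2)(\pi^2+\log^2(t^2-2))} .
\]
So its fundamental solution is $\Phi(|x|)$ with
\[
\Phi(z)=\frac{e^{-z}}2+\int_{\sqrt2}^\infty\frac{e^{-tz}\dd t}{\pi^2+\log^2(t^2-2)} .
\]
Rotating the ray $t\ge3$ by angles up to $\pm\pi/4$ extends $\Phi$ to $|\arg z|\le5\pi/8$, with $|\Phi(z)|\le C/(|z|\log^2|z|)$ for small $z$. Cauchy's estimate then bounds $\Phi'$. Thus $\Phi$ satisfies the hypothesis of Lemma~\ref{gain} for every $\sigma\ge0$.

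Near $0$, the difference $\widetilde\Lambda f-\Lambda\kappa$ is the sum of an analytic function and an analytic multiple of $\kappa$. If $\sigma=0$ there is in addition an integral against $(e^{-\sqrt2d}-1)/d$, an entire function of $d=|x-t|$. So $\widetilde\Lambda f$ is admissible on some $[-\ell',\ell']$. Convolving with the fundamental solution gives, near $0$,
\[
\kappa(x)=\int_{-\ell'}^{\ell'}\Phi(|x-y|)\,\widetilde\Lambda f(y)\dd y+\text{an analytic function}.
\]
Let $R(\bk)$ be the extension of the right-hand side. By Lemma~\ref{gain} it has modulus of continuity $C\omega_1$ near $0$, uniformly in $\rho$ and $\bk$. Since $\omega_1/\omega\to0$, the theorem follows.
\end{proof}

To obtain a contracting family, we extend $\bk\in\B_1(\Omega)$ to $\rho\le\pm x\le\ell$ by
\[
E_\rho\bk(x)=\begin{cases}\bka(x)+(\bk-\bka)(\pm\rho)&\text{if }\sigma\ge0,\\ \bka(x)&\text{if }\sigma<0.\end{cases}
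\]
For $\sigma\ge0$ the boundary values exist by uniform continuity. The map $E_\rho$ is $1$-Lipschitz and takes values in $\B_2(\Omega\cup[-\ell,\ell])$. So at a non-degenerate point
\begin{equation}\label{Snondeg}
S_\rho\bk=R(E_\rho\bk)|_\Omega\quad\text{is a contracting family, and}\quad S_\rho\bka=\kappa .
\end{equation}

\begin{cor}\label{local}
Let $x$ be non-degenerate. Suppose that $x+\frac12$ is non-degenerate or that $\kappa$ vanishes near $x+\frac12$. Then $\gamma$ is analytic near $x$.
\end{cor}

\begin{proof}
Shift $x$ to $0$ and take $S_\rho$ from \eqref{Snondeg}. Let $S^*_\rho$ be the corresponding family at the antipode in the first case, and $S_\rho^*=0$ in the second. Then $\mathbf S_\rho\bka=\bka$. By \eqref{stab}, $\bka$ agrees on $(-\rho,\rho)$ with the holomorphic map $\bk_\rho$.
\end{proof}

\section{Inflection points of finite order}\label{sec:finite}

In this section $p>1$ is not an integer. For an integer $\nu\ge2$ let $m_\nu(\xi)$ and $v_\nu(\xi)$ be the mean and the variance of $t^\nu$ over $[\xi-\frac12,\xi+\frac12]$. Both are non-constant polynomials, and $v_\nu>0$ on $\R$. The model for $g$ is the real analytic function
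\[
g_\nu(z)=\int_{z-1/2}^{z+1/2}v_\nu(\xi)^{p-1}\big(z^\nu-m_\nu(\xi)\big)\dd\xi .
\]

\begin{lem}\label{notpoly}
The function $g_\nu$ is not a polynomial.
\end{lem}

\begin{proof}
We first show that all complex roots of $v_\nu$ are simple. Let $\mathsf m=(b-a)^{-1}\int_a^bt^\nu\dd t$ and $S(a,b)=\int_a^b(t^\nu-\mathsf m)^2\dd t$. Then $S$ is a homogeneous polynomial with
\[
\partial_bS=(b^\nu-\mathsf m)^2,\qquad\partial_aS=-(a^\nu-\mathsf m)^2,\qquad v_\nu(\xi)=S(\xi-\tfrac12,\xi+\tfrac12).
\]
At a multiple root, $\partial_aS+\partial_bS=0$, and $a\partial_aS+b\partial_bS=0$ by Euler's identity. As $b-a=1$, both derivatives vanish. So
\[
a^\nu=b^\nu=\mathsf m=\frac{b^{\nu+1}-a^{\nu+1}}{\nu+1}=\frac{a^\nu}{\nu+1}.
\]
This forces $a=b=0$, which is impossible.

Now put $r_\pm(z)=z^{1-\nu}(z^\nu-m_\nu(z\pm\frac12))$. Differentiating twice gives, for $z>0$,
\begin{gather*}
(z^{1-\nu}g_\nu')'=R_+(z)\,v_\nu(z+\tfrac12)^{p-1}-R_-(z)\,v_\nu(z-\tfrac12)^{p-1},\\
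R_\pm=\nu+r_\pm'+(p-1)\,r_\pm\,\frac{v_\nu'}{v_\nu}(z\pm\tfrac12).
\end{gather*}
The rational functions $R_\pm$ tend to $\nu$ at infinity, so $R_+\not\equiv0$. If $g_\nu$ were a polynomial, the left-hand side would be rational. Let $\xi_0$ be a root of $v_\nu$ with least real part, so that $v_\nu(\xi_0-1)\ne0$. Continue the identity analytically to a point near $\xi_0-\frac12$, and then once around $\xi_0-\frac12$. The first term on the right is multiplied by $e^{2\pi ip}\ne1$, and the other terms are unchanged. This is a contradiction.
\end{proof}

Let $N=\lfloor\nu(2p-1)\rfloor+2$ and $\epsilon_j=(-1)^{N-j}\binom Nj$, and define
\begin{equation}\label{mellin}
\mathcal M_{\nu,p}(\alpha)=\int_0^\infty s^{\nu(2p-1)-\alpha p}\sum_{j=0}^N\epsilon_j\,g_\nu(j/s)\dd s .
\end{equation}
The sum is an $N$-th difference, so it is $O(s^{-N})$ as $s\to\infty$. The proof of Lemma~\ref{cancel}, applied to $t^\nu$ and $V^{p-1}$, gives $g_\nu(z)=O(z^{\nu(2p-1)-2p})$ as $z\to\infty$. Hence $\mathcal M_{\nu,p}$ is holomorphic in the strip $0<\Re\alpha<2+\frac1p$.

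It does not vanish identically. Otherwise uniqueness of the Mellin transform would give $\sum_j\epsilon_jg_\nu(jz)\equiv0$. Since $\sum_j\epsilon_jj^i>0$ for $i\ge N$, all Taylor coefficients of $g_\nu$ at $0$ of order at least $N$ would vanish, contrary to Lemma~\ref{notpoly}. Therefore the set
\[
\mathcal N_p=\bigcup_{\nu\ge2}\big\{\alpha\in(0,2+\tfrac1p):\mathcal M_{\nu,p}(\alpha)=0\big\}
\]
is at most countable.

\begin{thm}\label{finite}
If $\kappa$ has a zero of finite order, then $\alpha\in\mathcal N_p$.
\end{thm}

\begin{proof}
Let the zero be $0$. Then $u(x)=u(0)+x^\nu U(x)$ with $\nu\ge2$, $U$ smooth, and $0\ne U(0)\perp u(0)$. Choose $z_0>0$ with $\kappa(x)\ne0$ for $0<|x|\le z_0$. Put
\[
\tilde g(z,w)=w^{-\nu(2p-1)}P^\perp_{u(wz)}\,g(wz,w).
\]
For $I=w[z-t,z+1-t]$, the number $w^{-2\nu}V_I$ is the variance of $\xi\mapsto\xi^\nu U(w\xi)$ over $[z-t,z+1-t]$. It is smooth in $(z,t,w)$. It is positive for $w=0$, and also for $0\le z\le z_0$, $0<w\le\frac12$. Hence $\tilde g$ is smooth on $[0,z_0]\times[0,\frac12]$, and for every $z$
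\[
\tilde g(z,w)\to X\,g_\nu(z)\quad\text{as }w\downarrow0,\qquad X:=F_1(0)|U(0)|^{2p-2}U(0)\neq0 .
\]

By \eqref{EL} the function $q=P_u^\perp Q=P_u^\perp c_0$ is smooth, so $\sum_j\epsilon_jq(jx)=O(x^N)$. Let $d=\nu(2p-1)+1-\alpha p<N$. For $x>0$ the substitution $w=xs$ gives
\[
x^{-d}\sum_j\epsilon_jq(jx)=\int_0^{1/(2x)}s^{d-1}\sum_j\epsilon_j\,\tilde g(j/s,xs)\dd s .
\]
For $s\ge N/z_0$ the integrand is $O(s^{d-1-N})$, by the smoothness of $\tilde g$. For $s\le N/z_0$ we apply Lemma~\ref{cancel} with $|\kappa|\le Cx^{\nu-1}$ and $|\kappa'|\le Cx^{\nu-2}$, and find that the integrand is $O(s^{2p-\alpha p})$. Both bounds are integrable and uniform in $x$. Letting $x\downarrow0$ we obtain $0=X\mathcal M_{\nu,p}(\alpha)$.
\end{proof}

\section{Inflection points of infinite order}\label{sec:flat}

Let $p>1$. We call $x$ \emph{flat} if $\kappa$ vanishes to infinite order at $x$. The aim of this section is the following.

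\begin{thm}\label{flat}
Let $x$ be flat, and let $x+\frac12$ be flat or non-degenerate. Then $\kappa$ vanishes near $x$.
\end{thm}

Intervals on which the curve is almost straight contribute superlinearly to the equation, and we shall discard them. All other intervals turn out to contribute holomorphically on a whole disc. This produces a family as in Lemma~\ref{circles}.

Let $0$ be flat, with $\gamma(0)=0$ and $e=u(0)$. Let $\eps(\rho)>0$ be any non-decreasing function with
\[
\max_{[-\rho,\rho]}|\kappa|\le\eps(\rho)=O(\rho^N)\quad\text{for every }N .
\]
We write
\[
\eps=\eps(\rho),\qquad\eta=\tfrac14\min\{1,2p-2\},\qquad\delta=\eps^{1-\eta}.
\]
Then, for small $\rho$,
\begin{equation}\label{exponents}
\delta^{2p-1}\le\eps^{1+2\eta},\qquad\delta^{2p-2}\le\eps^{2\eta},\qquad s^{2p-3}\eps\le\eps^{2\eta}\quad\text{for }\eps\le s\le1 .
\end{equation}
The notation $X=\tO(Y)$ means that for each $\tau>0$ we have $|X|\le C_\tau\eps^{-\tau}Y$ for all sufficiently small $\rho$. Note that $1/\rho=\tO(1)$.

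Put $X^\parallel=X\cdot e$ and $X^\perp=X-X^\parallel e$. For $|y|\le\frac12$ define
\[
\psi(y)=\gamma(y)-ye,\qquad\varphi=\gamma^\perp,\qquad s(y)=\Big|\frac12\int_0^y|u-e|^2\Big|^{1/2}\le1 .
\]
Then $\psi^\parallel(y)=-\operatorname{sgn}(y)s(y)^2$ and $|\varphi|\le s$. On $[-\rho,\rho]$ we have $s\le\eps$. Let $J=\{s\le\delta\}$. As $\rho\downarrow0$ this interval shrinks to $\{s=0\}$, on which $\gamma$ is straight. So for small $\rho$ the length of $J$ stays below a number smaller than $\frac12$. By \eqref{interp1},
\begin{equation}\label{onJ}
u-e,\ \kappa,\ \kappa'=\tO(\delta)\quad\text{on }J .
\end{equation}

For $y>0$ with $s=s(y)\ge\delta$ we define
\begin{gather*}
V_0(z,y)=1-\frac{(\gamma(y)-ze)\cdot(\gamma(y)-ze)}{(y-z)^2}=\frac{2s^2(y^\sharp-z)}{(y-z)^2},\qquad y^\sharp=y-\frac{|\psi(y)|^2}{2s^2},\\
h_0(z,y)=\frac{F'(V_0)}{(y-z)^{\alpha p+2}},\qquad h_1(z,y)=\frac{2F''(V_0)}{(y-z)^{\alpha p+4}} .
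\end{gather*}
For $y<0$ the definitions are symmetric, with $z-y$ in the denominators.

\begin{lem}\label{holo}
Let $\tau>0$ and $j\ge0$, and let $\rho$ be small depending on $\tau$ and $j$. If $s=s(y)\ge\delta$, then $|y|\ge\rho+cs^\tau$. Moreover $h_0$ and $h_1$ are holomorphic in $z\in D_\rho$, and there
\[
cs^{2+\tau}\le|V_0|\le Cs^{2-\tau},\qquad|\partial_z^jh_0|\le Cs^{2p-2-\tau},\qquad|\partial_z^jh_1|\le Cs^{2p-4-\tau}.
\]
The constants $c,C>0$ are independent of $\rho$ and $y$.
\end{lem}

\begin{proof}
We may assume $y>0$ and $\tau<\eta/2$. Fix $N\ge2/\tau$. By \eqref{interp1} and Taylor's formula at $\rho$,
\[
s(\rho+t)\le\max_{[0,\rho+t]}|\kappa|\le C(\eps^{1-\eta/2}+t^N).
\]
Take $t=c_1s^\tau$, and note that $\eps^{1-\eta/2}\le\eps^{\eta/2-\tau}s^{1+\tau}$. Choosing first $c_1$ and then $\rho$ small, we get $s(y_1)\le st/4$ for $y_1=\rho+t$. In particular $y_1<y$. Apply the Cauchy--Schwarz inequality to $\psi(y)=\int_0^y(u-e)$ on $[0,y_1]$ and on $[y_1,y]$. This gives
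\[
\frac{|\psi(y)|^2}{2s^2}\le\Big(\frac t4+\sqrt{y-y_1}\Big)^2\le y-y_1+\frac t2 .
\]
Hence $y\ge y^\sharp\ge\rho+t/2$.

On the disc $|z|\le\rho+c_2s^\tau$, with $c_2\le c_1/4$, both $y-z$ and $y^\sharp-z$ have real part at least $t/4$. So $V_0$ has a holomorphic logarithm there, and $cs^{2+\tau}\le|V_0|\le Cs^{2-2\tau}$. Also $V_0$ stays in a compact set near which $F_1$ is holomorphic. Indeed, $V_0$ is small if $s$ is small, and otherwise it is close to $V_{0,y}$ once $c_2$ and $\rho$ are small. Cauchy's estimates now give the assertions with a fixed multiple of $\tau$ in place of $\tau$. As $\tau$ is arbitrary, this suffices.
\end{proof}

\begin{lem}\label{flatS}
There is a contracting family $S_\rho$ such that, for small $\rho$, for $0<\rho'<\rho$ and for $\bk\in\B_1(D_\rho)$,
\begin{align}
[\kappa-S_\rho\bka]_{(-\rho,\rho)}&\le\eps^{1+\eta},\label{resid}\\
[S_{\rho'}\bk-S_\rho\bk]_{D_{\rho'}}&\le\eps^\eta\big(\eps+[k]_{D_{\rho'}}\big).\label{compare}
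\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: discarding the intervals in $J$.} Let $|x|\le\rho$, and let $Q_J(x)$ be the part of $Q(x)$ coming from $I\subset J$. By Lemma~\ref{holo}, $x$ has distance at least $c\delta^\tau$ from the ends of $J$. For $w\le c\delta^\tau$ we use Lemma~\ref{cancel}, and for larger $w$ we estimate the integrand directly. With \eqref{onJ} this gives $Q_J=\tO(\delta^{2p-1})$. Put
\[
W(x)=c_0+\iint_{I\ni x,\ I\not\subset J}\frac{F'(V_I)}{w^{\alpha p+1}}\,\bar u .
\]
By \eqref{EL} and \eqref{exponents},
\begin{equation}\label{Wperp}
P_u^\perp W=P_u^\perp Q_J=\tO(\eps^{1+2\eta}).
\end{equation}
For $0\in I\subset J$ we have both $V_I=\tO(\delta^2)$ and $V_I\le C_Nw^N$ for every $N$. Interpolating between these bounds shows that such intervals contribute $\tO(\delta^{2p-2})$ to $T(0)$. With $\mu=\mu(0)>0$ from Lemma~\ref{tension} we obtain
\begin{equation}\label{W0}
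W^\parallel(0)=\mu+\tO(\eps^{2\eta}),\qquad W^\perp(0)=\tO(\eps^{1+2\eta}).
\end{equation}

\emph{Step 2: linearization.} Let
\[
h(x,y)=\frac{F'(V_{x,y})}{|y-x|^{\alpha p+2}},\qquad G(x,y)=h(x,y)(\gamma(y)-\gamma(x)),\qquad J^c=[-\tfrac12,\tfrac12]\setminus J .
\]
Then
\[
W'(x)=\int_{J^c}G(x,y)\dd y+\mathcal A(x),\qquad\mathcal A(x)=\int_0^x\big(G(x,t+\tfrac12)-G(x,t-\tfrac12)\big)\dd t .
\]
As in Step~1 of the proof of Theorem~\ref{nondeg}, $\mathcal A$ has an extension $\mathcal A[\bk]$ for $\bk\in\B_2(\Omega)$. It is holomorphic in $\bk$ and uniformly Lipschitz in $z$, and its formula does not involve $\rho$.

For $y\in J^c$ and $s=s(y)$ we have
\[
(y-x)^2(V_{x,y}-V_0)=2(\gamma(y)-xe)\cdot\psi(x)-|\psi(x)|^2=2\varphi(y)\cdot\varphi(x)+O(\eps^2).
\]
So $V_{x,y}-V_0=\tO(s\eps)$. This is at most $V_0/2$ in absolute value for small $\rho$, because $\eps/s\le\eps^\eta$. Taylor's formula for $F'$ gives
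\[
h=h_0+h_1\,\varphi(y)\cdot\varphi(x)+\tO(s^{2p-4}\eps^2)=h_0+\tO(s^{2p-3}\eps).
\]
Consequently
\begin{align*}
G^\parallel&=h_0\,(\gamma(y)-xe)^\parallel+\tO(s^{2p-3}\eps),\\
G^\perp&=h_0\,\varphi(y)+\big(h_1\,\varphi(y)\otimes\varphi(y)-h_0\big)\varphi(x)+\tO(s^{2p-3}\eps^2).
\end{align*}
We therefore define
\[
H_\rho(z)=\int_{J^c}h_0\,(\gamma(y)-ze)\dd y,\qquad L_\rho(z)=\int_{J^c}\big(h_1\,\varphi(y)\otimes\varphi(y)-h_0\,\mathrm{Id}\big)\dd y .
\]
By Lemma~\ref{holo} and since $p>1$, these functions are holomorphic in $D_\rho$. They and each of their derivatives are bounded uniformly for small $\rho$.

\emph{Step 3: the operator.} With $\varphi_k=\gamma_k^\perp$ put
\[
Z(z)=\int_0^z\big(H_\rho+L_\rho\varphi_k+\mathcal A[\bk]\big),\qquad S_\rho\bk=\frac1\mu\big(Z^\perp-Z^\parallel\varphi_k'\big)' .
\]
On $\B_2(\Omega)$ the functions $Z'$ and $\varphi_k'$ are uniformly bounded and uniformly Lipschitz, and $Z=O(\rho)$. Hence $[S_\rho\bk]_\Omega\to0$ uniformly as $\rho\downarrow0$. Since $S_\rho$ is holomorphic in $\bk$, it is a contracting family.

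Now take $\bk=\bka$. By Step~2, \eqref{exponents} and \eqref{W0},
\[
W^\parallel=\mu+Z^\parallel+\tO(\eps^{2\eta}),\qquad W^\perp=Z^\perp+\tO(\eps^{1+2\eta}).
\]
Since $u=e+\varphi'+O(\eps^2)$ and $|\varphi'|\le\eps$, equation \eqref{Wperp} gives $W^\perp-W^\parallel\varphi'=\tO(\eps^{1+2\eta})$. Thus
\[
\mu\varphi'-Z^\perp+Z^\parallel\varphi'=\tO(\eps^{1+2\eta})\quad\text{on }(-\rho,\rho).
\]
Each derivative of the left-hand side is bounded uniformly for small $\rho$. By \eqref{interp2} its first two derivatives are $\tO(\eps^{1+2\eta})$ as well. Likewise $\kappa^\parallel=-\kappa\cdot(u-e)$ and its derivative are $\tO(\eps^2)$. This proves \eqref{resid}.

Finally, passing from $\rho$ to $\rho'$ adds to $J^c$ only points with $s(y)\le\delta$. We apply Lemma~\ref{holo} at the radius $\rho'$. On $D_{\rho'}$ it gives
\[
H_{\rho'}^\perp-H_\rho^\perp=\tO(\delta^{2p-1}),\qquad H_{\rho'}^\parallel-H_\rho^\parallel,\ \ L_{\rho'}-L_\rho=\tO(\delta^{2p-2}),
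\]
and the same bounds for the first derivatives. In $S_{\rho'}\bk-S_\rho\bk$ the last two differences, or their primitives, are multiplied by $\varphi_k$, $\varphi_k'$ or $k^\perp$. These factors are controlled by $[k]_{D_{\rho'}}$ because $k(0)=0$. With \eqref{exponents} we obtain \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Shift $x$ to $0$, and suppose that $\kappa$ vanishes on no neighbourhood of $0$. Write $\bk^\flat=\bk$ if $\frac12$ is flat, and $\bk^\flat=k$ otherwise. Put $\eps(\rho)=\max_{[-\rho,\rho]}|\bka^\flat|>0$. At each flat point among $0$ and $\frac12$ we take the family from Lemma~\ref{flatS}. If $\frac12$ is not flat, we take the family \eqref{Snondeg} there. Let $\bk_\rho$ be the fixed points, and put $f_\rho=\bk_\rho^\flat$ and $M(\rho)=\sup|f_\rho|\le C$.

By \eqref{stab} and \eqref{resid},
\begin{equation}\label{close}
[\bk_\rho-\bka]_{(-\rho,\rho)}\le C\eps^{1+\eta}.
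\end{equation}
Since $\bk_\rho(0)=\bka(0)$, it follows that $\eps/2\le\sup_{(-\rho,\rho)}|f_\rho|\le2\eps$ for small $\rho$.

Let $\rho'<\rho$. We claim that
\[
[\bk_\rho-\mathbf S_{\rho'}\bk_\rho]_{D_{\rho'}}=[\mathbf S_\rho\bk_\rho-\mathbf S_{\rho'}\bk_\rho]_{D_{\rho'}}\le C\eps^\eta\big(\eps+[f_\rho]_{D_{\rho'}}\big).
\]
For a flat component this is \eqref{compare}. For a non-degenerate one, consider $E_\rho\bk_\rho-E_{\rho'}(\bk_\rho|_{D_{\rho'}})$. It vanishes on $D_{\rho'}$, so by \eqref{close} its seminorm on $K_{\rho'}$ is at most $C\eps^{1+\eta}$. The operator $R$ commutes with restriction and is Lipschitz on $\B_2(K_{\rho'})$, and the claim follows.

Cauchy's estimate gives $[f_\rho]_{D_{\rho'}}\le CM(\rho)/(\rho-\rho')$, and $\eps\le2M(\rho)$. So \eqref{stab} at the radius $\rho'$ yields
\[
\sup_{D_{\rho'}}|f_\rho-f_{\rho'}|\le\frac{C\eps^\eta M(\rho)}{\rho-\rho'} .
\]
This contradicts Lemma~\ref{circles}.
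\end{proof}

\section{Proof of the main theorem and its corollary}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (b) all points are non-degenerate, and Corollary~\ref{local} applies. For $p=1$ this also gives (c), since then $Z_0$ is finite. So let $p>1$, and let $\mathcal Z$ be the zero set of $\kappa$. It is closed, and $\mathcal Z\ne\RZ$.

Zeros of finite order are isolated. Hence $Z_0$ is at most countable and contained in $\partial\mathcal Z$. By Theorem~\ref{flat}, every flat point of $\partial\mathcal Z$ has its antipode in $Z_0$. Therefore
\[
Z_0\cup(Z_0+\tfrac12)=\partial\mathcal Z\cup(\partial\mathcal Z+\tfrac12),
\]
and this set is closed. Near a point of its complement, either $\gamma$ is straight or Corollary~\ref{local} applies. This proves (c).

In case (a), Theorem~\ref{finite} gives $Z_0=\emptyset$, so $\gamma$ is analytic. Moreover $\partial\mathcal Z=\emptyset$, and thus $\mathcal Z=\emptyset$. The integrals \eqref{mellin} are Borel functions of $(\alpha,p)$. By Fubini's theorem the excluded pairs form a null set.
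\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
By Theorem~\ref{main} it suffices to show that $\gamma\in C^{2,\alpha/2-1}$, and that $\gamma$ is smooth if it has no inflection points. Note that now $1<\sigma<2$.

\emph{Step 1: continuity of the curvature.} We iterate second differences, as is done for the fractional $p$-Laplacian in \cite{BLS}. By Blatt's characterization of finite energy (\cite[Theorem~1.1]{B12}, see also \cite{MSM}), $u$ belongs to $W^{(\alpha p-1)/(2p),\,2p}$. This space embeds into $C^{0,\beta_0}$ with $\beta_0=\frac\alpha2-\frac1p$. For $f$ in it we have
\begin{equation}\label{camp}
c\,[f]^{2p}_{C^{0,\beta_0}}\le\iint w^{-\alpha p}\langle f,f\rangle_I^p\le C\int_{\RZ}\int_{\RZ}\frac{|f(x)-f(y)|^{2p}}{|x-y|^{\alpha p}}\dd x\dd y .
\end{equation}
The upper bound follows from Jensen's inequality. The lower bound follows from Campanato's criterion, since $\langle f,f\rangle_{I_0}\le2\langle f,f\rangle_I$ whenever $I\supset I_0$ and $|I|\le2|I_0|$. By density, \eqref{weak} holds for all $\phi$ in this space.

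Put $u_h=u(\cdot+h)$ and $\Delta_hu=u_h-u$, and test with $\phi=2u-u_h-u_{-h}$. Then $\int\phi=0$ and $u\cdot\phi=\frac12(|\Delta_hu|^2+|\Delta_{-h}u|^2)$. Since $F'$ is increasing, vectors $X,Y$ of norm less than $1$ in an inner product space satisfy
\[
\big\langle F'(|X|^2)X-F'(|Y|^2)Y,\,X-Y\big\rangle\ge\tfrac12\big(F'(|X|^2)+F'(|Y|^2)\big)|X-Y|^2 .
\]
Using translation invariance and $\theta\in L^1$ we obtain
\begin{equation}\label{cacc}
\iint w^{-\alpha p}\big(\langle u,u\rangle_I+\langle u_h,u_h\rangle_I\big)^{p-1}\langle\Delta_hu,\Delta_hu\rangle_I\le C\|\Delta_hu\|_\infty^2 .
\end{equation}
With \eqref{camp} this gives $\|\Delta_h\Delta_hu\|_\infty\le C|h|^{\beta_0}\|\Delta_hu\|_\infty^{1/p}$. So if $u\in C^{0,\vartheta}$ with $\vartheta\le1$, then $u$ lies in the H\"older--Zygmund class of order
\[
\frac\alpha2-\frac{1-\vartheta}p\ \ge\ \vartheta+\Big(\frac\alpha2-1\Big).
\]
After finitely many steps $u$ is Lipschitz. One more step gives $u\in C^{1,\alpha/2-1}$.

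\emph{Step 2: smoothness.} Assume that $\kappa$ vanishes nowhere, so that $V_I\ge cw^2$. Let $Y=H^{\sigma/2}(\RZ,\R^n)$. By Fourier series, $\|f\|_Y^2$ is comparable to $\|f\|_{L^2}^2+\iint w^{-1-\sigma}\langle f,f\rangle_I$. We have $C^1\subset Y\subset C^0$, and the second embedding is compact. By \eqref{cacc}, $u'\in Y$.

For $v$ in a small $C^1$-neighbourhood $\mathcal U$ of $u$ define $\mathcal G(v)\in Y^*$ by
\[
\mathcal G(v)\phi=\iint w^{-\alpha p}F'(\langle v,v\rangle_I)\langle v,\phi\rangle_I-\int_0^1(\theta[v]v+c_0)\cdot\phi ,
\]
where $\theta[v]$ is given by \eqref{theta} with $V_I=\langle v,v\rangle_I$. Then $\mathcal G(u_h)=0$ for small $h$. With $A_I,B_I$ as in Section~\ref{sec:nondeg},
\begin{align*}
(D\mathcal G(v)f)\phi={}&\iint w^{-1-\sigma}\Big(A_I\langle f,\phi\rangle_I+2B_I\frac{\langle v,f\rangle_I\langle v,\phi\rangle_I}{w^2}\Big)\\
&-\int_0^1\big((D\theta[v]f)\,v+\theta[v]f\big)\cdot\phi .
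\end{align*}
Here $A_I\ge c$ and $B_I\ge0$, and $\|D\theta[v]f\|_{L^1}\le C\iint w^{-1-\sigma}|\langle v,f\rangle_I|\le C\|f\|_Y$. All coefficients are uniformly smooth functions of the quadratic form $w^{-2}\langle v,v\rangle_I$. This form is bounded on $C^1$ and stays in a compact subset of $(0,\infty)$ on $\mathcal U$. Hence $D\mathcal G$ is a smooth map from $\mathcal U$ to the bounded operators $Y\to Y^*$. Taking $\phi=f$ gives
\begin{equation}\label{garding}
\|f\|_Y\le C\|D\mathcal G(u)f\|_{Y^*}+C\|f\|_\infty .
\end{equation}

Since $u'\in Y$, difference quotients give $D\mathcal G(u_h)u_h'=0$. Suppose that $u^{(j)}\in Y$ for some $j\ge1$. Differentiating $j-1$ times in $h$ we get $D\mathcal G(u_h)u_h^{(j)}=\Psi(u_h)$. Here $\Psi(v)$ is a sum of higher derivatives of $\mathcal G$ at $v$, applied to derivatives of $v$ of order at most $j-1$. So $\Psi$ is locally Lipschitz from $C^j$ to $Y^*$. Subtracting the identity for $h=0$ and using \eqref{garding} yields
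\[
\|\Delta_hu^{(j)}\|_Y\le C\|\Delta_hu\|_{C^j}\le C\|\Delta_hu^{(j)}\|_\infty+C|h| .
\]
By Ehrling's lemma for $Y\subset C^0\subset H^{-1}$, the right-hand side is at most $\frac12\|\Delta_hu^{(j)}\|_Y+C|h|$. Thus $u^{(j+1)}\in Y$, and by induction $\gamma$ is smooth.
\end{proof}

\end{document}
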